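\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesics as images of straight lines]{Geodesics as images of straight lines in homogeneous manifolds: a short proof of a theorem of Souris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Souris. The theorem states that if a naturally reductive metric on $G/H$ is rescaled along $N$ subspaces with $[\fr{m}_i,\fr{m}_j]\subseteq\fr{m}_i$ for $i<j$, then the geodesics of the new metric are orbits of explicit products of $N$ one-parameter subgroups of $G$. We assign a separate time variable to each subspace and obtain the geodesics as images of straight lines under a map $\mathbb R^N\to G/H$. Only the first derivatives of this map have to be computed, and no induction on $N$ is needed. The argument also applies when the naturally reductive metric is indefinite.
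\end{abstract}

\maketitle

\section{Introduction}

The geodesic equation of an invariant metric on a homogeneous manifold $G/H$ can seldom be solved in closed form. The classical exception is a naturally reductive metric $\mu_0$, whose geodesics are orbits of one-parameter subgroups $\phi_X(t)=\exp(tX)$ of $G$. Any other invariant metric $\mu$ is described by an endomorphism $A_\mu$ of $\fr{m}=T_{eH}(G/H)$, through
\begin{equation}\label{metrop}
\mu(X,Y)=\mu_0(A_\mu X,Y),\qquad X,Y\in\fr{m}.
\end{equation}
Souris showed that a bracket condition on the eigenspaces of $A_\mu$ is enough to solve the geodesic equation of $\mu$. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[{Souris \cite[Theorems 1.1 and 4.2]{So}}]\label{souris}
Let $\mu_0$ be a $G$-invariant Riemannian metric on $G/H$, naturally reductive with respect to $\fr{g}=\fr{h}\oplus\fr{m}$. Let $\mu$ be a $G$-invariant pseudo-Riemannian metric for which the eigenspaces $\fr{m}_1,\dots,\fr{m}_N$ of $A_\mu$, with eigenvalues $\lambda_1,\dots,\lambda_N$, satisfy
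\begin{equation}\label{bracket}
[\fr{m}_i,\fr{m}_j]\subseteq\fr{m}_i\qquad\text{for } i<j.
\end{equation}
Then $(G/H,\mu)$ is geodesically complete. The geodesic with $\gamma(0)=eH$ and $\dot\gamma(0)=Y_1+\dots+Y_N$, where $Y_i\in\fr{m}_i$, is
\begin{equation}\label{product}
\gamma(t)=\phi_{X_1}(t)\cdots\phi_{X_N}(t)H,\qquad t\in\mathbb R,
\end{equation}
where
\begin{equation}\label{vectors}
X_1=\frac1{\lambda_1}\sum_{k=1}^N\lambda_kY_k,\qquad
X_i=\Big(\frac1{\lambda_i}-\frac1{\lambda_{i-1}}\Big)\sum_{k=i}^N\lambda_kY_k\quad(i\geq2).
\end{equation}
\end{theorem}

The theorem covers the metrics obtained from series of subgroups of a compact group (see Section \ref{series}). Geodesics with two exponential factors were found earlier by D'Atri and Ziller \cite{DZ}, Dohira \cite{Do}, and Arvanitoyeorgos and Souris \cite{AS}; for indefinite metrics they are studied in \cite{ACS}. See also \cite{So2} for the compact case. All numbering and comparisons below refer to the text \cite{So}.

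The proof in \cite[Sections 5--7]{So} substitutes the curve \eqref{product} into an algebraic form of the geodesic equation. It differentiates the velocity by means of a doubly indexed family of curves in $\operatorname{Aut}(\fr{g})$, and then cancels the resulting sums of brackets through recursions and changes in the order of summation. More recently, Jovanovi\'c, \v Sukilovi\'c and Vukmirovi\'c \cite{JSV} wrote \eqref{product} in terms of partial sums of the initial momentum, as we do here, and extended it to sub-Riemannian metrics. For compact or semisimple groups they verify the solution of the Euler equation in $\fr{g}$ by repeated differentiation and resummation. For the product formula in $G$ they refer to the argument of Souris.

Our proof has two ingredients. The first is the classical conservation of momentum (see \cite{Ar}), which replaces the geodesic equation by an equation of first order. The second, which accounts for the simplification, is to regard the quantities $s_i=t/\lambda_i$ in \eqref{product} as \emph{independent variables}. With $Z_i=\sum_{k\geq i}\lambda_kY_k$ held fixed, the product becomes
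\[
\Phi(s)=\phi_{Z_1}(s_1)\,\phi_{Z_2}(s_2-s_1)\cdots\phi_{Z_N}(s_N-s_{N-1}).
\]
Varying $s_i$ alone affects at most two adjacent factors and moves $\Phi$ in the direction of $\fr{m}_i$. Varying all the $s_i$ at the same rate affects only the first factor. These two observations give the first order equation at once, so there is no sum of brackets to expand or to cancel.

The use of several time variables is familiar from commuting Hamiltonian flows, which were studied for chains of subalgebras by Thimm \cite{Th} and Bogoyavlenskii \cite{Bo}. Our proof uses no result from that theory, nor from \cite{So} or \cite{JSV}.

\subsection{Structure of the paper}
Section \ref{prel} fixes the notation. Section \ref{results} states the first order criterion, Proposition \ref{criterion}, and a slightly more general form of Theorem \ref{souris}, Theorem \ref{main}. The criterion is proved in Section \ref{geod} and the two observations about $\Phi$ in Section \ref{several}. They are combined in Section \ref{proof}. Section \ref{series}, which is not needed for the proof, discusses subgroup series and the formula of \cite{JSV}.

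\section{Preliminaries and notation}\label{prel}

The facts recalled here are standard; see \cite{He} and \cite{On}.

\subsection{Curves in Lie groups}
Let $G$ be a Lie group with Lie algebra $\fr{g}$. We write $gv$ and $vg$ for the left and right translates of a tangent vector $v\in TG$ by $g\in G$. In this notation the product rule takes its usual form, whether or not $G$ is a matrix group. For $X\in\fr{g}$ we have
\[
\Ad(g)X=gXg^{-1},\qquad \dot\phi_X=X\phi_X=\phi_XX,\qquad \Ad(\phi_X(t))=e^{t\ad X}.
\]
Let $\alpha$ be a smooth curve in $G$ and set $\omega=\alpha^{-1}\dot\alpha$, so that $\frac{d}{dt}\Ad(\alpha)=\Ad(\alpha)\circ\ad\omega$. If $W\in\fr{g}$ is constant and $w=\Ad(\alpha^{-1})W$, then differentiating $\Ad(\alpha)w=W$ gives
\begin{equation}\label{transport}
\dot w=-[\omega,w].
\end{equation}

\subsection{Reductive spaces and Killing fields}
Let $H$ be a closed subgroup of $G$ with Lie algebra $\fr{h}$, and let $\fr{g}=\fr{h}\oplus\fr{m}$ with $\Ad(H)\fr{m}\subseteq\fr{m}$. We denote by $X_{\fr{m}}$ the $\fr{m}$-component of $X\in\fr{g}$, by $\pi:G\to G/H$ the projection, and by $\tau_g$ the action of $g\in G$ on $G/H$. The map $d\pi_e$ identifies $\fr{m}$ with $T_{eH}(G/H)$, and then $d\pi(gX)=d\tau_g(X_{\fr{m}})$.

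For $W\in\fr{g}$, the flow $\tau_{\phi_W(t)}$ is generated by the vector field
\begin{equation}\label{killing}
W^*_{gH}=d\pi(Wg)=d\tau_g\big((\Ad(g^{-1})W)_{\fr{m}}\big).
\end{equation}
This flow preserves every $G$-invariant metric $\mu$, so $W^*$ is a Killing field. Hence $\mu(v,\nabla_vW^*)=0$ for every tangent vector $v$, where $\nabla$ is the Levi-Civita connection of $\mu$.

\subsection{Naturally reductive metrics}
Let $\mu_0$ be a $G$-invariant pseudo-Riemannian metric and let $\langle\ ,\ \rangle_0$ be its value on $\fr{m}$. The metric is \emph{naturally reductive} with respect to $\fr{g}=\fr{h}\oplus\fr{m}$ if
\begin{equation}\label{natred}
\langle[X,Y]_{\fr{m}},Z\rangle_0+\langle Y,[X,Z]_{\fr{m}}\rangle_0=0\qquad\text{for all }X,Y,Z\in\fr{m}.
\end{equation}

\section{Main results}\label{results}

From now on $\mu_0$ and $\mu$ are $G$-invariant pseudo-Riemannian metrics on $G/H$, the metric $\mu_0$ satisfies \eqref{natred}, and $A_\mu$ is defined by \eqref{metrop}. The action of $G$ need not be effective.

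\subsection{A first order criterion for geodesics}

\begin{prop}\label{criterion}
Let $\alpha:\mathbb R\to G$ be a smooth curve such that $\omega=\alpha^{-1}\dot\alpha$ takes values in $\fr{m}$. Suppose that
\begin{equation}\label{momentum}
A_\mu\omega=\Ad(\alpha^{-1})Z
\end{equation}
for a constant vector $Z\in\fr{g}$. Then $\gamma=\pi\circ\alpha$ is a geodesic of $\mu$.
\end{prop}

\subsection{Geodesics as products of one-parameter subgroups}

\begin{theorem}\label{main}
Let $\fr{m}_1,\dots,\fr{m}_N$ be subspaces of $\fr{m}$ satisfying \eqref{bracket}, and suppose that $A_\mu$ acts on $\fr{m}_i$ as multiplication by $\lambda_i\in\mathbb R\setminus\{0\}$. For any $Y_i\in\fr{m}_i$, the curve given by \eqref{product} and \eqref{vectors} is the geodesic of $\mu$ with $\gamma(0)=eH$ and $\dot\gamma(0)=Y_1+\dots+Y_N$. If the subspaces $\fr{m}_i$ span $\fr{m}$, then $(G/H,\mu)$ is geodesically complete.
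\end{theorem}

\begin{remark}
If $\mu_0$ is Riemannian, then $A_\mu$ is an invertible symmetric operator on a Euclidean space. Its eigenvalues are therefore real and non-zero, and its eigenspaces span $\fr{m}$. Thus Theorem \ref{main} contains Theorem \ref{souris}.
\end{remark}

\section{The geodesic equation and conservation of momentum}\label{geod}

We test the acceleration against Killing fields. This is the usual proof of conservation of momentum, and it is also the starting point of \cite[Section 5]{So}.

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $W\in\fr{g}$, and set $w=\Ad(\alpha^{-1})W$ and $F=A_\mu\omega$. We have $\dot\gamma=d\tau_\alpha(\omega)$ and, by \eqref{killing}, $W^*_\gamma=d\tau_\alpha(w_{\fr{m}})$. The invariance of $\mu$ gives $\mu(\dot\gamma,W^*)=\langle F,w_{\fr{m}}\rangle_0$. By \eqref{momentum}, Equation \eqref{transport} applies to the $\fr{m}$-valued curve $F$ as well as to $w$. Since $W^*$ is a Killing field, it follows that
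\[
\mu(\nabla_{\dot\gamma}\dot\gamma,W^*)=\frac{d}{dt}\,\mu(\dot\gamma,W^*)
=-\langle[\omega,F]_{\fr{m}},w_{\fr{m}}\rangle_0-\langle F,[\omega,w]_{\fr{m}}\rangle_0 .
\]
Given $t_0\in\mathbb R$ and $V\in\fr{m}$, choose $W=\Ad(\alpha(t_0))V$. Then $w(t_0)=V\in\fr{m}$, so the right-hand side vanishes at $t_0$ by \eqref{natred}. As $V$ ranges over $\fr{m}$, the vector $W^*_{\gamma(t_0)}=d\tau_{\alpha(t_0)}V$ ranges over $T_{\gamma(t_0)}(G/H)$. Since $\mu$ is non-degenerate, $\nabla_{\dot\gamma}\dot\gamma=0$ at $t_0$.
\end{proof}

\section{Products of one-parameter subgroups with independent times}\label{several}

Let $\fr{m}_1,\dots,\fr{m}_N$ be subspaces of $\fr{g}$ satisfying \eqref{bracket}, and let $P_i\in\fr{m}_i$. Put $Z_i=P_i+\dots+P_N$ and $Z_{N+1}=0$. We define $\Phi:\mathbb R^N\to G$ and $\Omega_i:\mathbb R^N\to\fr{g}$ by
\begin{equation}\label{Phi}
\Phi(s)=\phi_{Z_1}(s_1)\,\phi_{Z_2}(s_2-s_1)\cdots\phi_{Z_N}(s_N-s_{N-1}),\qquad
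\Omega_i=\Phi^{-1}\frac{\partial\Phi}{\partial s_i}.
\end{equation}

\begin{lemma}\label{key}
The maps $\Omega_i$ have the following properties.
\begin{enumerate}
\item[(i)] $\Omega_i$ takes values in $\fr{m}_i$, and $\Omega_i(0)=P_i$.
\item[(ii)] $\Omega_1+\dots+\Omega_N=\Ad(\Phi^{-1})Z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Phi=ab$, where $a$ is the product of the first $i$ factors in \eqref{Phi} and $b$ is the product of the remaining ones ($b=e$ if $i=N$). The variable $s_i$ occurs only in the last factor of $a$ and in the first factor of $b$. Therefore
\[
\frac{\partial\Phi}{\partial s_i}=aZ_ib-aZ_{i+1}b=aP_ib,\qquad\text{that is,}\qquad \Omega_i=\Ad(b^{-1})P_i.
\]
The operator $\Ad(b^{-1})$ is a composition of operators $e^{r\ad Z_j}$ with $r\in\mathbb R$ and $j>i$. Each of them preserves $\fr{m}_i$, because $[Z_j,\fr{m}_i]\subseteq\fr{m}_i$ by \eqref{bracket}. Hence $\Omega_i(s)\in\fr{m}_i$. At $s=0$ we have $b=e$, so $\Omega_i(0)=P_i$.

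(ii) Adding the same number $r$ to all the variables changes only the first factor:
\[
\Phi(s_1+r,\dots,s_N+r)=\phi_{Z_1}(r)\,\Phi(s).
\]
Differentiating at $r=0$ gives $\sum_i\partial\Phi/\partial s_i=Z_1\Phi$. Left translation by $\Phi^{-1}$ yields (ii).
\end{proof}

The invariance of $\fr{m}_i$ under $\Ad(b^{-1})$ is the only place where \eqref{bracket} is used. This step already appears in \cite[Lemma 4.2]{AS} and \cite[Lemma 7.2]{So}.

\section{Proof of Theorem \ref{main}}\label{proof}

Take $P_i=\lambda_iY_i$ in Section \ref{several} and restrict $\Phi$ to a straight line:
\[
\alpha(t)=\Phi(t/\lambda_1,\dots,t/\lambda_N).
\]
By \eqref{Phi} and \eqref{vectors} we have $\alpha(t)=\phi_{X_1}(t)\cdots\phi_{X_N}(t)$, so $\gamma=\pi\circ\alpha$ is the curve \eqref{product}. With the maps $\Omega_i$ evaluated along this line, the chain rule gives
\[
\omega=\alpha^{-1}\dot\alpha=\frac{\Omega_1}{\lambda_1}+\dots+\frac{\Omega_N}{\lambda_N}.
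\]
By Lemma \ref{key}(i), the $i$-th term lies in $\fr{m}_i$, where $A_\mu$ is multiplication by $\lambda_i$. Thus $\omega$ takes values in $\fr{m}$, and Lemma \ref{key}(ii) gives
\[
A_\mu\omega=\Omega_1+\dots+\Omega_N=\Ad(\alpha^{-1})Z_1.
\]
By Proposition \ref{criterion}, $\gamma$ is a geodesic. Its initial data are $\gamma(0)=eH$ and $\dot\gamma(0)=\omega(0)=\sum_iP_i/\lambda_i=\sum_iY_i$, and these determine the geodesic uniquely.

If the subspaces $\fr{m}_i$ span $\fr{m}$, then every initial velocity at $eH$ is of this form, so every maximal geodesic through $eH$ is defined on $\mathbb R$. Since $G$ acts transitively by isometries, $(G/H,\mu)$ is geodesically complete.\qed

\section{Metrics obtained from series of subgroups}\label{series}

We close with the principal class of examples and with the Hamiltonian version of the product formula.

\begin{example}[{\cite[Section 8]{So}}]\label{chain}
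Let $G$ be compact, let $Q$ be an $\Ad(G)$-invariant inner product on $\fr{g}$, and let $H=H_0\subset H_1\subset\dots\subset H_N=G$ be Lie subgroups with Lie algebras $\fr{h}_i$. The restriction of $Q$ to $\fr{m}=\fr{h}^\perp$ satisfies \eqref{natred}. Let $\fr{m}_i$ be the orthogonal complement of $\fr{h}_{N-i}$ in $\fr{h}_{N-i+1}$. This space is $\Ad(H_{N-i})$-invariant, and $\fr{m}_j\subseteq\fr{h}_{N-i}$ for $j>i$, so \eqref{bracket} holds. Hence Theorem \ref{main} gives the geodesics of all the metrics $\sum_i\lambda_iQ|_{\fr{m}_i\times\fr{m}_i}$ with $\lambda_i\neq0$.
\end{example}

\begin{remark}
Lemma \ref{key} involves no metric, so the direction of the line may have vanishing coordinates. Suppose that $\fr{g}=\fr{m}_1\oplus\dots\oplus\fr{m}_N$ and that \eqref{bracket} holds. For any $c\in\mathbb R^N$, set $g(t)=\Phi(tc)$ and $x=\Ad(g^{-1})Z_1$. By Lemma \ref{key}, the $\fr{m}_i$-component of $x(t)$ is $x_i(t)=\Omega_i(tc)$. The chain rule and \eqref{transport} then give
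\[
g^{-1}\dot g=\sum_{i=1}^Nc_ix_i,\qquad \dot x=\Big[x,\sum_{i=1}^Nc_ix_i\Big],
\]
with $g(0)=e$ and with $x(0)=Z_1$ arbitrary. In Example \ref{chain} with $H=\{e\}$, these are Hamilton's equations on $T^*G$ for the function $\frac12\sum_ic_iQ(x_i,x_i)$. We thus recover both the solution of the Euler equation and the product formula of \cite[Theorem 2]{JSV}, including the sub-Riemannian case, in which some of the $c_i$ are zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} V. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier (Grenoble) 16 (1966), 319--361.

\bibitem{ACS} A. Arvanitoyeorgos, G. Calvaruso and N. P. Souris, \emph{Two-step homogeneous geodesics in pseudo-Riemannian manifolds}, Ann. Global Anal. Geom. 59 (2021).

\bibitem{AS} A. Arvanitoyeorgos and N. P. Souris, \emph{Two-step homogeneous geodesics in homogeneous spaces}, Taiwanese J. Math. 20 (2016), 1313--1333; arXiv:1611.04325.

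\bibitem{Bo} O. I. Bogoyavlenskii, \emph{Integrable Euler equations associated with filtrations of Lie algebras}, Math. USSR-Sb. 49 (1984).

\bibitem{DZ} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 18 (1979), no. 215.

\bibitem{Do} R. Dohira, \emph{Geodesics in reductive homogeneous spaces}, Tsukuba J. Math. 19 (1995), 233--243.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem{JSV} B. Jovanovi\'c, T. \v Sukilovi\'c and S. Vukmirovi\'c, \emph{Normal sub-Riemannian geodesics related to filtrations of Lie algebras}, arXiv:2512.05553 (2025).

\bibitem{On} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, New York, 1983.

\bibitem{So} N. P. Souris, \emph{Geodesics as deformations of one-parameter subgroups in homogeneous manifolds}, arXiv:1811.07876 (2018).

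\bibitem{So2} N. P. Souris, \emph{Geodesics as products of one-parameter subgroups in compact Lie groups and homogeneous spaces}, Math. Nachr. 296 (2023).

\bibitem{Th} A. Thimm, \emph{Integrable geodesic flows on homogeneous spaces}, Ergodic Theory Dynam. Systems 1 (1981), 495--517.

\end{thebibliography}

\end{document}
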